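\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[The optimal exponent on lines with prime constraints]{The optimal exponent for Diophantine approximation on lines with prime constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 11K60, 11L20}

\begin{abstract}
We obtain the optimal exponent $1/2$ for approximation with prime numerator and denominator on the line $y=cx+d$, whenever $c$ and $d$ are irrational and either the line has a rational point or one of $c,d$ has irrationality exponent at most $5$. For lines through rational points we prove a Khintchine theorem under a condition on the slope. Outside a set of slopes of Hausdorff dimension $2/3$, the exponent is $1/2$ for every intercept, including $d=0$.
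\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Approximation with prime numerator and denominator}

Let $\|\cdot\|$ be the distance to the nearest integer. Matom\"aki \cite{Ma} proved that, for every irrational $c$ and every $\theta<1/3$, infinitely many primes $r$ satisfy
\begin{equation}\label{oneprime}
\|cr\|<r^{-\theta}.
\end{equation}
This is also the exponent given by the Generalised Riemann Hypothesis (GRH). According to \cite{LS}, unpublished notes of Maynard reach some exponent above $1/3$. The metric theory is more complete. Khintchine's theorem for quotients of two primes is due to Harman \cite{Ha1}, and its version in higher dimensions to Jones \cite{Jo}.

\subsection*{Prime constraints on curves and lines}

Harman and Jones \cite{HJ} took up such questions on the curves $(\alpha,\alpha^\tau)$, and Baier and Ghosh \cite{BG1,BG2} on lines. For the line $y=cx+d$ the problem is to solve
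\begin{equation}\label{system}
0<p\alpha-r<\psi(p)\quad\text{and}\quad 0<p(c\alpha+d)-q<\psi(p)
\end{equation}
in primes $p,r$ and integers $q$. Let $\Theta(c,d)$ be the supremum of the $\theta$ for which \eqref{system}, with $\psi(p)=p^{-\theta}$, has infinitely many solutions for almost all $\alpha>0$.

\begin{theorem}[Baier--Ghosh]
If $c>1$ is irrational, then $\Theta(c,0)\ge 1/5$.
\end{theorem}

Baier and Ghosh state that the same holds for every intercept $d$. They ask for a Khintchine theorem, and whether conditions on $c$ lead to better exponents. Jiang \cite{Ji} recently deduced $\Theta(c,0)\ge1/3$ from Matom\"aki's work. The expected exponent is $1/2$. Metric theorems in the plane give information on almost every line, by Fubini's theorem, but on no particular line.

For irrational $\xi$, let $\omega(\xi)$ be the supremum of the $w$ such that $\|h\xi\|<h^{-w}$ for infinitely many $h\ge 1$. The irrationality exponent of $\xi$ is $\omega(\xi)+1$. We have $\omega(\xi)=1$ for almost all $\xi$ and, by Roth's theorem, for all algebraic irrationals. Our main result is the following.

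\begin{theorem}\label{main}
Let $\varepsilon>0$, and let $c$ and $d$ be irrational. Suppose that the line $y=cx+d$ contains a rational point, or that $\min(\omega(c),\omega(d))\le4$. Then for almost all positive $\alpha$ there are infinitely many triples $(p,q,r)$, with $p,r$ prime and $q$ an integer, such that
\[
0<p\alpha-r<p^{-1/2+\varepsilon}\quad\text{and}\quad 0<p(c\alpha+d)-q<p^{-1/2+\varepsilon}.
\]
If $\min(\omega(c),\omega(d))\le2$, this is best possible: $\Theta(c,d)=1/2$.
\end{theorem}

Every irrational slope is allowed. For example, the theorem applies to $y=c(x+1)$ and to $y=cx+\sqrt2$ for all irrational $c$. On lines with a rational point we can remove the $\varepsilon$ and give an exact criterion.

\begin{theorem}\label{khin}
There is a set $\mathcal E\subset\R$ of Hausdorff dimension $2/3$, containing the rationals and all $c$ with $\omega(c)\ge2$, with the following property. Let $c$ be irrational and let $y=cx+d$ pass through a rational point $(x_0,y_0)$. Suppose that either
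\[
\text{\rm(a) } x_0\ne0\text{ and }\omega(c)<2,\qquad\text{or}\qquad\text{\rm(b) } x_0=0\text{ and }c\notin\mathcal E.
\]
Let $\psi$ be positive and non-increasing. If $\sum_p\psi(p)^2/\log p$ diverges, then \eqref{system} has infinitely many solutions for almost all $\alpha>0$. If the series converges, there are only finitely many solutions for almost all $\alpha>0$.
\end{theorem}

Case (b) answers the first question in \cite[\S6]{BG1} for monotone $\psi$ and all slopes outside $\mathcal E$. Using it for rational $d$, and Theorem \ref{main} for irrational $d$, we obtain:

\begin{corollary}
If $c\notin\mathcal E$, then $\Theta(c,d)=1/2$ for every real $d$.
\end{corollary}

These results are unconditional. A zero-free half-plane removes all Diophantine hypotheses from Theorem \ref{main}, with an exponent depending on the half-plane.

\begin{theorem}\label{zerofree}
Let $1/2\le\sigma_0<1$, and suppose that no Dirichlet $L$-function has a zero with real part greater than $\sigma_0$. Put $\theta_0=\max(5/12,1-\sigma_0)$. Then $\Theta(c,d)\ge\theta_0$ for all irrational $c$ and $d$. The same holds for every real $d$ if $c$ is irrational and $\omega(c)>1/\theta_0$.
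\end{theorem}

The hypothesis with $\sigma_0=7/8$ is a main result of the preprint \cite{OAI}, and gives the exponent $5/12$. GRH, of which a proof is claimed in \cite{Liu}, gives $1/2$. We use neither preprint.

When $d=0$, the system \eqref{system} implies \eqref{oneprime} up to a constant, so only one prime takes part in the arithmetic problem. In general one needs small values of $\|cr+dp\|$. This leads to a product of two exponential sums over primes, for which a mean square estimate suffices. Mean squares play the same role in binary additive problems; see \cite{BCP,Ha3} for related inequalities with two primes. Our metrical scheme and the sieve bound in \S5 follow \cite{HJ,BG1,Ji}, and the last step of \S6 is the usual ubiquity argument \cite{BDV}.

Theorem \ref{main} is proved in \S\S2--5, Theorem \ref{khin} in \S6 and Theorem \ref{zerofree} in \S7. In \S8 we say what remains open.

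\section{A metrical approach}

The letters $p,r$ denote primes, $\lambda$ is Lebesgue measure, $e(t)=e^{2\pi it}$, $N$ is large and $\LL=\log N$. Implied constants may depend on $c,d$ and other fixed parameters, but never on the interval called $I$. The threshold for $N$ may depend on $I$.

By a \emph{denominator} of an irrational $\xi$ we mean the denominator of one of its convergents. If $s<s'$ are consecutive denominators, then $\|s\xi\|<1/s'$ and $s'\le s^{\omega(\xi)+o(1)}$. For any denominator $s$ we have the standard bounds
\begin{gather}
\|h\xi\|\ge \frac1{2s}\qquad(0<|h|<s),\label{gap}\\
\#\{1\le h\le H:\|h\xi-\beta\|\le y\}\ll(1+H/s)(1+sy)\qquad(\beta\in\R).\label{cluster}
\end{gather}

Let $N$ run through a sequence $\mathcal S$ tending to infinity, and let $\delta=\delta(N)\ge N^{-1/2}$ tend to zero. We call $\xi$ \emph{regular} if, for some fixed $0<\kappa<1/10$ and all large $N\in\mathcal S$, it has a denominator $s$ with
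\begin{equation}\label{regular}
\delta^{-1}N^{2\kappa}\le s\le N^{1-\kappa}.
\end{equation}

Fix a non-zero smooth function $f$, compactly supported in $(1,2)$, with $0\le f\le1$. Put
\begin{equation}\label{Phi}
\Phi(t)=\sum_{q\in\Z}f\Big(\frac{t-q}{\delta}\Big)=\delta\sum_{h\in\Z}\hat f(\delta h)e(ht).
\end{equation}
The arithmetic information we need is that, for all compact intervals $X,Y\subset(0,\infty)$ with distinct rational endpoints,
\begin{equation}\label{equi}
\sum_{p\in NX}\sum_{r\in NY}(\log p)(\log r)\Phi(cr+dp)\sim\hat f(0)\lambda(X)\lambda(Y)\delta N^2\qquad(N\in\mathcal S).
\end{equation}

Let $F_N(\alpha)$ count the solutions of \eqref{system} with $N<p\le2N$ and with $3\delta$ in place of $\psi(p)$. Put $G_N=\delta^2N\LL^{-2}$.

\begin{theorem}\label{metric}
Let $\delta=N^{-\theta}$ with $0<\theta<1/2$, and let $0<A<B$.

(i) If \eqref{equi} holds, then $\int_IF_N(\alpha)\,d\alpha\gg\lambda(I)G_N$ for every interval $I\subset[A,B]$ and all large $N\in\mathcal S$.

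(ii) If $c$ is regular, then there are a constant $K$ and functions $J_N\ge0$ with
\[
F_N\le KG_N+J_N\ \text{ on }[A,B],\qquad \int_A^BJ_N(\alpha)\,d\alpha=o(G_N)\quad(N\in\mathcal S).
\]
\end{theorem}

\begin{theorem}\label{arith}
If $c$ and $d$ are both regular, then \eqref{equi} holds.
\end{theorem}

\begin{corollary}\label{crit}
Let $\delta=N^{-\theta}$ with $0<\theta<1/2$. If $c$ is regular and \eqref{equi} holds, then $\Theta(c,d)\ge\theta$.
\end{corollary}

\begin{proof}
Suppose that $F_N$ vanishes on a set $E\subset[A,B]$ of positive measure for all $N\ge N_0$ in $\mathcal S$. For any interval $I\subset[A,B]$, Theorem \ref{metric} gives
\[
\lambda(I)G_N\ll\int_{I\setminus E}F_N\le K\lambda(I\setminus E)G_N+o(G_N).
\]
Thus $\lambda(I\setminus E)\gg\lambda(I)$ for all $I$, contrary to Lebesgue's density theorem. So for almost all $\alpha$ there are infinitely many solutions with $\psi(p)=6p^{-\theta}$.
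\end{proof}

\section{Proof of Theorem \ref{metric}(i) and of Theorem \ref{main}}

\subsection{Reduction to a counting problem}\label{counting}
For a bounded interval $I\subset(0,\infty)$, let $\mathcal T(I)$ be the set of pairs of primes with
\[
N<p\le2N,\qquad r/p\in I,\qquad \delta<\{cr+dp\}<2\delta.
\]
The region $1<x<2$, $y/x\in I$ has area $\frac32\lambda(I)$. It therefore contains finitely many disjoint rational rectangles of total area at least $\lambda(I)$. Hence \eqref{equi} implies, for large $N\in\mathcal S$, that
\begin{equation}\label{Tlower}
\#\mathcal T(I)\gg\lambda(I)\delta N^2\LL^{-2}.
\end{equation}

Put $C=1+|c|$ and $\ell=\delta/(2CN)$. Suppose that $(p,r)\in\mathcal T(I)$, $q=[cr+dp]$ and $r/p<\alpha<r/p+\ell$. Then $0<p\alpha-r<\delta/C$ and
\[
p(c\alpha+d)-q=\{cr+dp\}+c(p\alpha-r)\in(0,3\delta).
\]
So $(p,q,r)$ is counted by $F_N(\alpha)$. Applying \eqref{Tlower} to the left half of $I$ proves Theorem \ref{metric}(i).

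\subsection{Construction of the sequence $\mathcal S$}\label{construction}
We now deduce Theorem \ref{main} from the results of \S2. Let $0<\theta<1/2$ and fix $\mu$ with $2<\mu<1/\theta$. We claim that there are arbitrarily large $s_1\le s_2\le s_1^\mu$, one a denominator of $c$ and the other a denominator of $d$. Let $s$ be a large denominator of $c$.

Suppose that $\omega(d)\le4$, and let $t\le s<t'$ with $t,t'$ consecutive denominators of $d$. Then $t'\le t^{\mu^2}$, so $s\le t^\mu$ or $t'\le s^\mu$. The case $\omega(c)\le4$ is symmetric.

Suppose instead that the line passes through $(a/k,b/k)$, with $a,b\in\Z$ and $k\ge 1$. Then $kd=b-ac$, and $a\ne0$ because $d$ is irrational. Take consecutive denominators $t,t'$ of $d$ with $t<s/|a|\le t'$. By \eqref{gap},
\[
k/t'>k\|td\|\ge\|tac\|\ge1/(2s).
\]
Thus $t'\asymp s$, and the claim follows.

Let $\mathcal S$ consist of the numbers $N=s_2^{1/(1-\kappa)}$. For small $\kappa$ we have $s_1\ge N^{(1-\kappa)/\mu}\ge N^{\theta+2\kappa}$. So $c$ and $d$ are both regular for $\delta=N^{-\theta}$. Theorem \ref{arith} and Corollary \ref{crit} give $\Theta(c,d)\ge\theta$, and we let $\theta\to1/2$.

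\subsection{Sharpness}
Let $\omega(c)\le2$ and $\theta>1/2$. A solution with $\psi(p)=p^{-\theta}$, $\alpha\in[A,B]$ and $N<p\le2N$ has $r\ll N$ and $\|cr+dp\|\ll N^{-\theta}$. The largest denominator $s\le N$ of $c$ satisfies $s\gg N^{1/2-\varepsilon}$. By \eqref{cluster}, each $p$ allows $O(N^{1/2+\varepsilon})$ values of $r$. The $\alpha$ in question therefore form a set of measure $O(N^{1/2-\theta+\varepsilon})$. For small $\varepsilon$ this is summable over $N=2^j$, so almost all $\alpha$ have finitely many solutions. If $\omega(d)\le2$, we fix $r$ and count $p$ instead.

\section{Reduction to exponential sums}

We prove Theorem \ref{arith}. We may use the same $\kappa$ for $c$ and $d$. Put
\[
\sigma=\kappa/20,\qquad H=\delta^{-1}N^\sigma,\qquad S_X(t)=\sum_{p\in NX}(\log p)e(pt).
\]
By \eqref{Phi}, the left side of \eqref{equi} equals
\[
\delta\sum_{h\in\Z}\hat f(\delta h)S_X(hd)S_Y(hc).
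\]
The term $h=0$ gives the main term, by the prime number theorem. The terms with $|h|>H$ contribute $O(1)$, since $\hat f$ decays rapidly. By the Cauchy--Schwarz inequality it remains to prove the following.

\begin{lemma}\label{meansquare}
Let $1\le H\le N^{1/2+\sigma}$, and let $\xi$ have a denominator $s$ with $HN^\kappa\le s\le N^{1-\kappa}$. Then
\[
\sum_{1\le h\le H}|S_X(h\xi)|^2\ll N^{2-\sigma+\varepsilon}.
\]
\end{lemma}

\subsection{Application of Heath-Brown's identity}
We may replace $S_X(t)$ by $\sum_{n\in NX}\Lambda(n)e(nt)$, since prime powers contribute $O(HN)$ to the mean square. Let $Z=(N\max X)^{1/3}$. For $n\le Z^3$, the identity of \cite{HB} reads
\[
\Lambda(n)=\sum_{j=1}^3(-1)^{j-1}\binom3j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\ m_1,\dots,m_j\le Z}}\mu(m_1)\cdots\mu(m_j)\log n_1,
\]
where $\mu$ is here the M\"obius function. Restricting each variable to a dyadic range $[M,2M)$ gives $O(\LL^6)$ sums $\Sigma(h)$, of two types.

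If some variable has $N^\sigma\le M\le N^{2/5}$, then
\begin{equation}\label{typeII}
\Sigma(h)=\sum_{M\le m<2M}a_m\sum_{n:\ mn\in NX}b_ne(h\xi mn),\qquad a_m,b_n\ll N^\varepsilon.
\end{equation}

Otherwise one or two variables exceed $N^{2/5}$, and the rest are below $2N^\sigma$. The variable with the longest range is one of the $n_i$, and the product of the others is at most some $M_0\ll N^{1/2+5\sigma}$. Partial summation over that variable gives
\begin{equation}\label{typeI}
\Sigma(h)\ll N^\varepsilon V_h,\qquad V_h=\sum_{m\le M_0}\min\Big(\frac Nm,\frac1{\|hm\xi\|}\Big).
\end{equation}

\subsection{Completion of the proof}
We use the large sieve in the following form. If no arc of length $1/L$ in $\R/\Z$ contains more than $R$ of the points $t_k$, then
\[
\sum_k\max_J\Big|\sum_{n\in J}b_ne(nt_k)\Big|^2\ll RL(\log2L)^2\sum_{n\le L}|b_n|^2,
\]
where $J$ runs over the subintervals of $[1,L]$. This follows from \cite[Theorem 7.7]{IK} on splitting the points into $O(R)$ well-spaced sets and $J$ into dyadic blocks.

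In \eqref{typeII}, apply Cauchy--Schwarz in $m$ and put $k=hm\le2HM$. Each $k$ arises $O(N^\varepsilon)$ times. We take $t_k=k\xi$ and $L\asymp N/M$. By \eqref{cluster},
\[
R\ll(1+HM/s)(1+sM/N)\ll1+MN^{-\kappa}+HM^2/N.
\]
Therefore
\[
\sum_{h\le H}|\Sigma(h)|^2\ll N^\varepsilon MR\Big(\frac NM\Big)^2\ll N^{2+\varepsilon}\Big(\frac1M+N^{-\kappa}+\frac{HM}N\Big)\ll N^{2-\sigma+\varepsilon}.
\]

For \eqref{typeI} we use \cite[Lemma 2.2]{Va}: if $|\beta-l/t|\le t^{-2}$ with $(l,t)=1$, then
\begin{equation}\label{standard}
\sum_{k\le L}\min\Big(\frac xk,\frac1{\|k\beta\|}\Big)\ll\Big(\frac xt+L+t\Big)\log(2Ltx).
\end{equation}
Taking $\beta=\xi$, $k=hm$ and $x=HN$, we get
\[
\sum_{h\le H}V_h\ll N^\varepsilon(HN/s+HM_0+s)\ll N^{1+6\sigma+\varepsilon}.
\]
For a single $h$, Dirichlet's theorem gives coprime $l,t$ with $1\le t\le2s$ and $|th\xi-l|<1/(2s)$. By \eqref{gap} we have $th\ge s$, so $t\ge N^\kappa$. Now \eqref{standard} with $\beta=h\xi$ gives $V_h\ll N^{1-\kappa}\LL$. Hence
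\[
\sum_{h\le H}V_h^2\ll N^{2+6\sigma-\kappa+\varepsilon}\le N^{2-\sigma+\varepsilon}.
\]
This proves Lemma \ref{meansquare} and Theorem \ref{arith}.

\section{Proof of Theorem \ref{metric}(ii)}

\subsection{Sieve theoretical approach}\label{sieve}
For $z\ge2$, Selberg's sieve \cite[Chapter 3]{HR} provides a function $\nu(n)=\sum_{u\mid n,\,u\le z^2}\gamma_u$ which is non-negative on $\Z$, equals $1$ at primes greater than $z$, and satisfies
\[
\sum_u|\gamma_u|\le z^2,\qquad0\le\sum_u\frac{\gamma_u}u\le\frac1{\log z}.
\]
Take $z=N^\eta$ with $\eta=\frac15\min(\kappa,1-2\theta)$. Let $w\ge0$ be a Schwartz function with $w\ge1$ on $[-3,3]$ and $\hat w$ supported in $[-1,1]$. For $\alpha\in[A,B]$,
\[
F_N(\alpha)\le\sum_{N<n\le2N}\ \sum_{m,q\in\Z}\nu(n)\nu(m)\,w\Big(\frac{n\alpha-m}\delta\Big)w\Big(\frac{n(c\alpha+d)-q}\delta\Big).
\]
By Poisson summation in $m$ and $q$, the right side equals
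\[
\delta^2\sum_{u,v}\frac{\gamma_u\gamma_v}v\sum_{|j|\le v/\delta}\ \sum_{|h|\le1/\delta}\hat w\Big(\frac{j\delta}v\Big)\hat w(h\delta)\sum_{\substack{N<n\le2N\\u\mid n}}e\big(n(\beta\alpha+hd)\big),
\]
where $\beta=j/v+hc$. The terms with $j=h=0$ contribute
\[
\hat w(0)^2\delta^2\Big(\sum_v\frac{\gamma_v}v\Big)\Big(N\sum_u\frac{\gamma_u}u+O(z^2)\Big)\le KG_N
\]
for a suitable $K$. Let $J_N(\alpha)$ be the absolute value of the sum of the other terms.

\subsection{Average estimation for $J_N$}
If $(j,h)\ne(0,0)$, then $\beta\ne0$. Integrating period by period gives
\[
\int_A^B\min\big(N,\|u(\beta\alpha+hd)\|^{-1}\big)\,d\alpha\ll(1+|\beta|^{-1})\LL.
\]
Let $s$ be the denominator of $c$ in \eqref{regular}. Since $v/\delta<s$, the points $vhc$ with $0\le h\le1/\delta$ are $1/(2s)$-spaced modulo $1$, by \eqref{gap}. As $|\beta|^{-1}=v/|j+vhc|$, it follows that
\[
\frac1v\sum_{(j,h)\ne(0,0)}(1+|\beta|^{-1})\ll\delta^{-2}+\delta^{-1}\LL+\sum_{1\le h\le1/\delta}\frac1{\|vhc\|}\ll(\delta^{-2}+s)\LL.
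\]
Therefore
\[
\int_A^BJ_N(\alpha)\,d\alpha\ll\delta^2z^4(N^{2\theta}+N^{1-\kappa})\LL^2\ll\delta^2N^{1-\eta}\LL^2=o(G_N).
\]
This completes the proofs of Theorems \ref{metric} and \ref{main}.

\section{Proof of Theorem \ref{khin}}

In this section $N$ and $\delta$ are integral powers of $2$ with
\begin{equation}\label{critical}
N^{-1/2}\le\delta\le N^{-1/2}\LL.
\end{equation}

\subsection{The exceptional set}
Fix a rational $\beta$ and an interval $Y$ as in \eqref{equi}. Consider the $1$-periodic function
\[
U(c)=\sum_{r\in NY}(\log r)\big(\Phi(cr+\beta)-\delta\hat f(0)\big)=\delta\sum_{h\ne0}\sum_{r\in NY}\hat f(\delta h)e(h\beta)(\log r)e(hrc).
\]
A non-zero integer $n$ has $O(\log2|n|)$ representations as $hr$. So Parseval's identity gives
\[
\int_0^1|U|^2\ll\delta N^{1+\varepsilon},\qquad\int_0^1|U'|^2\ll(N/\delta)^2\delta N^{1+\varepsilon}.
\]
Divide $[0,1]$ into intervals $J$ of length $\delta/N$. Summing the inequality
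\[
\max_J|U|^2\ll\frac N\delta\int_J|U|^2+\frac\delta N\int_J|U'|^2
\]
gives $\sum_J\max_J|U|^2\ll N^{2+\varepsilon}$. Hence the $c\in[0,1]$ with $|U(c)|>\delta N/\LL$ for some $\delta$ in \eqref{critical} lie in $O(N^{1+2\varepsilon})$ intervals of length at most $N^{-3/2}\LL$. By the Hausdorff--Cantelli lemma, the real $c$ for which this happens for infinitely many $N$ form a set of dimension at most $2/3$.

Let $\mathcal E$ be the union of these sets over all $\beta$ and $Y$, together with $\mathbb Q$ and $\{c:\omega(c)\ge2\}$. The last set has dimension $2/3$ by the Jarn\'ik--Besicovitch theorem, and so $\dim\mathcal E=2/3$.

In both cases of Theorem \ref{khin} we have $\omega(c)<2$. So for small $\kappa$ and all large $N$, the largest denominator of $c$ below $N^{1-\kappa}$ satisfies
\begin{equation}\label{srange}
N^{1/2+2\kappa}\le s\le N^{1-\kappa}.
\end{equation}
In case (a) the same holds for $d$, because $\omega(d)=\omega(c)$, and Theorem \ref{arith} gives \eqref{equi}. In case (b), $dp$ takes finitely many rational values modulo $1$, and \eqref{equi} follows from $c\notin\mathcal E$. Thus \eqref{Tlower} holds for every choice of $\delta=\delta(N)$ in \eqref{critical}.

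\subsection{Lattice points and sieve weights}
For a closed parallelogram $\mathcal C$ centred at the origin, let $g(\mathcal C)$ be the largest $t$ such that $t\mathbf x\in\mathcal C$ for some non-zero $\mathbf x\in\Z^2$. We use two standard facts.

\begin{lemma}\label{lattice}
A convex subset $\mathcal C'$ of $\mathcal C$ contains $u^{-1}\operatorname{area}(\mathcal C')+O(1+g(\mathcal C))$ points of any coset of a sublattice of index $u$ in $\Z^2$. Also, $\mathcal C$ contains $O(1+\operatorname{area}(\mathcal C))$ primitive integer points.
\end{lemma}

\begin{proof}
Map $\mathcal C$ linearly to $[-1,1]^2$. The shortest vector of the sublattice then has length $t\gg1/g(\mathcal C)$. Count the points on the $O(1+1/t)$ lines of the coset parallel to this vector. The chord length of $\mathcal C'$ is bounded and unimodal, so comparison with an integral gives a total error $O(1+1/t)$. For the second assertion, either the integer points of $\mathcal C$ are collinear, or Pick's theorem applies to their convex hull.
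\end{proof}

Write $(x_0,y_0)=(a/k,b/k)$ with $k\ge1$. It suffices to treat $\alpha$ in the interior of an interval $[A,B]\subset(0,\infty)$ not containing $x_0$. Call a pair of primes $(p,r)$ \emph{admissible} if
\[
N<p\le2N,\qquad r/p\in[A,B],\qquad\|cr+dp\|\le2C\delta.
\]
To such a pair we attach $n=kr-ap$. Since $n=kp(r/p-x_0)$ and $k(cr+dp)=cn+bp$, there is a constant $D$ such that $n$ lies in
\[
\mathcal B=\{n\in\Z:N/D\le|n|\le DN,\ \|cn\|\le D\delta\}.
\]
Let $\mathcal D$ be the parallelogram $|x|\le DN$, $|cx-y|\le D\delta$. By \eqref{gap}, a non-zero integer point $(x,y)$ has $|x|\ge s$ or $|cx-y|\ge1/(2s)$. So \eqref{srange} gives
\begin{equation}\label{gD}
g(\mathcal D)\ll N/s+s\delta\ll N^{1/2-\kappa}\LL.
\end{equation}
In particular $\#\mathcal B\ll\delta N$. From now on, $z=N^{\kappa/20}$.

\begin{lemma}\label{weights}
For each $n\in\mathcal B$ there is a function $\nu_n\ge0$ on $\Z$ with the following properties. It is a linear combination of at most $z^4$ indicator functions of residue classes, with coefficients in $[-1,1]$. We have $\nu_n(p)=1$ whenever $(p,r)$ is admissible and $kr-ap=n$. The mean values $\mathfrak m(n)$ of the $\nu_n$ satisfy
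\[
\sum_{n\in\mathcal B}\mathfrak m(n)\ll\delta N\LL^{-2}.
\]
\end{lemma}

\begin{proof}
Let $a\ne0$. We take for $\nu_n(m)$ Selberg's square, with weights supported up to $z$, that sifts $m(am+n)$ by the primes not dividing $2akn$. Each such prime removes two classes, so $\mathfrak m(n)\ll(|n|/\varphi(|n|))^2\LL^{-2}$; see \cite[Chapter 3]{HR}. Moreover,
\[
\Big(\frac{|n|}{\varphi(|n|)}\Big)^2\ll\sum_{u\mid n}u^{-1/2}\ll\sum_{u\mid n,\ u\le N^\kappa}u^{-1/2},
\]
the last step by the divisor bound. By Lemma \ref{lattice} and \eqref{gD}, the sum of this over $n\in\mathcal B$ is
\[
\ll\sum_{u\le N^\kappa}u^{-1/2}\big(\delta N/u+N^{1/2-\kappa}\LL\big)\ll\delta N.
\]

Let $a=0$. We take $\nu_n=\nu$, as in \S\ref{sieve} with the present $z$, if $n/k$ is prime, and $\nu_n=0$ otherwise. Then $\mathfrak m(n)\ll1/\LL$. By Lemma \ref{lattice}, the number of $n\in\mathcal B$ with $n/k$ prime is at most
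\[
\sum_{(km,l)\in\mathcal D}\nu(m)\ll\delta N/\LL+z^2N^{1/2-\kappa}\LL\ll\delta N/\LL.\qedhere
\]
\end{proof}

\subsection{The convergence case}
By monotonicity, $\sum_p\psi(p)^2/\log p$ converges if and only if $\sum_j2^j\psi(2^j)^2/j^2$ does. Suppose that it converges. For $N=2^j$, let $\delta$ be the least power of $2$ which is at least $\max(\psi(N),N^{-1/2})$. Then $\sum_NG_N<\infty$, and so \eqref{critical} holds for large $N$.

Summing $\nu_n(m)$ over $m\le2N$ and $n\in\mathcal B$ shows that there are $O(\delta N^2\LL^{-2})$ admissible pairs. If $\alpha\in(A,B)$, every solution with $N<p\le2N$ and $N$ large gives an admissible pair with $|\alpha-r/p|<\delta/N$. These neighbourhoods have total measure $O(G_N)$, and the Borel--Cantelli lemma finishes the proof.

\subsection{The spacing of the fractions}
Put $\rho=\LL^2/(\delta N^2)$.

\begin{lemma}\label{pairs}
Let $I\subset[A,B]$ be an interval. For large $N$, there are $O(\lambda(I)/\rho)$ choices of distinct $(p,r),(p',r')\in\mathcal T(I)$ with $|r/p-r'/p'|\le\rho$.
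\end{lemma}

\begin{proof}
Let $n,n'\in\mathcal B$ be attached to the two pairs, and put $\Delta=4kN^2\rho=4k\LL^2/\delta$. Note that
\begin{equation}\label{size}
(\delta N)^2\Delta\asymp\LL^4/\rho.
\end{equation}
We have $p\ne p'$, since $\rho<1/(2N)$. Also $r/p-r'/p'=(np'-n'p)/(kpp')$. So $(p,p')$ is a primitive point of the parallelogram
\[
\mathcal C=\{(m,m'):|m|\le2N,\ |nm'-n'm|\le\Delta\},
\]
whose area is $O(\Delta)$. The condition $r/p\in I$ confines $p$ to an interval of length $O(\lambda(I)N)$. Thus $(p,p')$ lies in a convex subset of $\mathcal C$ of area $O(\lambda(I)\Delta)$.

Suppose first that $g(\mathcal C)\le\Delta z^{-9}$. We sum $\nu_n(m)\nu_{n'}(m')$ over this subset. By Lemma \ref{lattice}, the number of $(p,p')$ is
\[
\ll\lambda(I)\Delta\,\mathfrak m(n)\mathfrak m(n')+\Delta/z.
\]
By Lemma \ref{weights} and \eqref{size}, all such $(n,n')$ together contribute $O(\lambda(I)/\rho)+o(1/\rho)$.

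Each remaining $(n,n')$ contributes $O(\Delta)$, by the second part of Lemma \ref{lattice}. We show that there are few of them. For each one there is an integer point $(m,m')\ne(0,0)$ with
\[
|m|\le2Nz^9/\Delta,\qquad|nm'-n'm|\le z^9.
\]
By \eqref{critical}, $(|m|+|m'|)\delta\ll z^9$. Let $l,l'$ be the integers nearest to $cn,cn'$, and put
\[
j=nm'-n'm,\qquad i=lm'-l'm,\qquad W=nl'-n'l.
\]
Then $|j|\le z^9$ and $cj-i\ll z^9$, so there are $O(z^{18})$ possibilities for $(j,i)$. We also have $mW=lj-ni$.

Fix $n$, and let $g=\gcd(n,l)$, so that $g\le g(\mathcal D)$. If $(j,i)=(0,0)$, then $W=0$. If $(j,i)\neq(0,0)$, then $lj-ni\ne0$. Indeed, otherwise $(j,i)$ would be a non-zero multiple of $(n,l)/g$, whereas $|n|/g>z^9$ by \eqref{gD}. So $W$ divides a non-zero integer of size $O(N^2)$ determined by $(j,i)$. In all, $W$ takes $O(z^{19})$ values.

For a given $W$, the solutions $(n',l')$ differ by multiples of $(n,l)/g$, so $O(g)$ of them have $|n'|\le DN$. The number of remaining $(n,n')$ is therefore
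\[
\ll\delta N\cdot z^{19}N^{1/2-\kappa}\LL\ll(\delta N)^2\LL/z.
\]
By \eqref{size}, they contribute $o(1/\rho)$.
\end{proof}

\subsection{The divergence case}
For $N=2^j$, let $\delta$ be the largest power of $2$ not exceeding $\min(\psi(2N)/3,N^{-1/2}\LL)$. Then $\delta$ is eventually non-increasing, $G_N\le1$, and $\sum_NG_N=\infty$. We discard the $j$ with $\delta<N^{-1/2}$, which contribute $O(\sum j^{-2})$ to this series. For the others \eqref{critical} holds. We write $G_j,\rho_j,\ell_j$ for the values of $G_N,\rho,\ell$, so that $\ell_j/\rho_j=G_j/(2C)\le1$.

Fix an interval $I\subset[A,B]$, with left half $I'$. Cover $I'$ by consecutive intervals of length $\rho_j$. By \eqref{Tlower}, Lemma \ref{pairs} and Cauchy--Schwarz, $\gg\lambda(I)/\rho_j$ of these contain a fraction $r/p$ with $(p,r)\in\mathcal T(I')$, once $j$ is large. So there is a $\rho_j$-spaced set $\mathcal P_j$ of such fractions with $\#\mathcal P_j\asymp\lambda(I)/\rho_j$. Let
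\[
E_j=\bigcup_{y\in\mathcal P_j}(y,y+\ell_j)\subset I.
\]
Then $\lambda(E_j)\asymp\lambda(I)G_j$. By \S\ref{counting}, each $\alpha\in E_j$ has a solution of \eqref{system} with $2^j<p\le2^{j+1}$.

For $i<j$ we have $\ell_j/\ell_i\le2^{i-j}$. The spacing of $\mathcal P_j$ therefore gives
\[
\lambda(E_i\cap E_j)\ll\#\mathcal P_i\,(1+\ell_i/\rho_j)\ell_j\ll\lambda(I)\big(2^{i-j}G_i+G_iG_j\big).
\]
Since $\sum G_j=\infty$, the divergence Borel--Cantelli lemma \cite[Lemma 2.3]{Ha2} yields
\[
\lambda\big(\limsup_jE_j\big)\ge\limsup_{J\to\infty}\frac{\big(\sum_{j\le J}\lambda(E_j)\big)^2}{\sum_{i,j\le J}\lambda(E_i\cap E_j)}\gg\lambda(I).
\]
The constant does not depend on $I$, so Lebesgue's density theorem completes the proof of Theorem \ref{khin}.

\section{Proof of Theorem \ref{zerofree}}

Since $2\le1/\theta_0<4$, Theorem \ref{main} lets us assume that $\omega(c)>1/\theta_0$. Let $d$ be any real number. Given $0<\theta<\theta_0$, choose $\theta'\in(\theta,\theta_0)$ with $\omega(c)>1/\theta'$. There are infinitely many convergents $l/s$ with $|c-l/s|\le s^{-1-1/\theta'}$. Let $\mathcal S$ consist of the numbers $N=s^{1/\theta'}$, and let $\delta=N^{-\theta}$. Then $c$ is regular, and by Corollary \ref{crit} it suffices to prove \eqref{equi}.

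We first check that, uniformly for $(b,s)=1$,
\begin{equation}\label{AP}
\sum_{\substack{r\in NY\\ r\equiv b\bmod s}}\log r\sim\frac{\lambda(Y)N}{\varphi(s)}.
\end{equation}
By positivity it is enough to prove this with a fixed smooth cutoff in place of $Y$. Prime powers are negligible because $\theta'<1/2$. After smoothing, only zeros of height at most $N^\varepsilon$ matter in the explicit formula.

The $L$-functions modulo $s$ have $O((sT)^{1+\varepsilon})$ non-trivial zeros up to height $T$. By the density theorem of Huxley \cite{Hu}, only $O((sT)^{12(1-\sigma)/5+\varepsilon})$ of them have real part at least $\sigma$, for $1/2\le\sigma\le1$. So the zeros give a relative error
\[
\ll N^{O(\varepsilon)}\max_{1/2\le\sigma\le\sigma_0}N^{\sigma-1}\min\big(s,s^{12(1-\sigma)/5}\big).
\]
For small $\varepsilon$ this tends to zero if $\theta'<1-\sigma_0$ or $\theta'<5/12$. This proves \eqref{AP}.

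For $r\in NY$ we have $cr=lr/s+O(1/s)$. Hence, for any real $\beta$,
\[
\Phi(cr+\beta)=\Phi(lr/s+\beta)+O\big(1/(s\delta)\big),
\]
and the error vanishes unless $r$ lies in one of $O(s\delta)$ classes modulo $s$. Since $\Phi$ has bounded variation over a period, M\"obius inversion gives
\[
\sum_{\substack{b\bmod s\\(b,s)=1}}\Phi(b/s+\beta)=\hat f(0)\delta\varphi(s)+O(s^\varepsilon).
\]
As $s\delta=N^{\theta'-\theta}$, these estimates and \eqref{AP} give
\[
\sum_{r\in NY}(\log r)\Phi(cr+\beta)\sim\hat f(0)\lambda(Y)\delta N
\]
uniformly in $\beta$. Taking $\beta=dp$ and summing over $p$ proves \eqref{equi}.

\section{Remarks and open questions}

\begin{enumerate}
\item Let $c,d$ be irrational and $\omega=\min(\omega(c),\omega(d))$. In \S\ref{construction} we may take any $\mu>\sqrt\omega$. So $\Theta(c,d)\ge\min(1/2,\omega^{-1/2})$ unconditionally.

\item We expect that $\Theta(c,d)\ge1/2$ for every irrational $c$ and every real $d$, but we have not proved this. On GRH, the only lines left have $d$ rational, $c\in\mathcal E$ and $\omega(c)\le2$. For these lines with $d=0$ we do not improve on \cite{Ji}, and we do not know whether $\sqrt2\in\mathcal E$. The full statement would give \eqref{oneprime} for every irrational $c$ and every $\theta<1/2$.

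\item Theorem \ref{khin} should also hold for lines without a rational point, when $\omega(c),\omega(d)<2$. Theorem \ref{arith} gives \eqref{Tlower} for such lines throughout the range \eqref{critical}. What is missing for the divergence case is the analogue of Lemma \ref{pairs}.
\end{enumerate}

\end{document}
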